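\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\Ss}{\mathrm{S}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}

\begin{document}

\begin{center}
{\Large\bf Yang-Baxter equation, vacuum vectors,\\[2mm]
and the elliptic star-triangle relation}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Derkachov and Spiridonov found an integral operator with an elliptic
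hypergeometric kernel that intertwines two L-operators of the Sklyanin algebra
and solves the Yang-Baxter equation. Their proof relies on the elliptic beta
integral and on an inversion theorem for the elliptic Fourier transform. We give
a short self-contained proof that assumes neither. The intertwining operator
sends a vacuum vector of the L-operator to a vacuum vector, and Liouville's
theorem turns this fact into the star-triangle relation. The other Coxeter
relations and the Yang-Baxter equation follow. We also obtain the uniqueness
statement and the solutions for all nonzero values of the parameter $\eta$.

{\small\tableofcontents}

\section{Introduction}

Exact solvability of a quantum spin chain usually rests on a solution of the
Yang-Baxter equation (YBE)
\begin{equation}\label{YBE}
\R_{12}(u-v)\,\R_{13}(u-w)\,\R_{23}(v-w)=\R_{23}(v-w)\,\R_{13}(u-w)\,\R_{12}(u-v),
\end{equation}
where $\R_{jk}$ operates on the factors $j$ and $k$ of a triple tensor product.
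Baxter's elliptic R-matrix \cite{Baxter} corresponds to three two-dimensional
factors. Letting one factor be arbitrary leads to the L-operator and the Sklyanin
algebra \cite{Skl}. The case of three infinite-dimensional factors was treated
with formal series in \cite{DKK,Z11}, and with integral operators by Derkachov
and Spiridonov \cite{DS}. They wrote the R-operator as a product of four
transposition operators and proved the RLL-relation, the Coxeter relations, and
YBE. They also showed that the elliptic modular double \cite{double} fixes the
factors. Our aim is a simpler proof of this result, which is Theorem~\ref{main}
below.

The proof in \cite{DS} draws on three separate sources, and the later accounts
\cite{CDKK,CDS} keep this structure. The first is the intertwining property of the
integral operator $\W(a)$ introduced in \cite{bailey}. It is obtained in \cite{DS} by
elimination in a system of four difference equations, and the underlying kernel
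identity is proved in \cite{RR} by comparing residues. The second is the elliptic
beta integral \cite{beta}, which is equivalent to the star-triangle relation
\cite{BS}. Its short proof \cite{short} requires a specially chosen telescoping
term, a further theta-function identity, a density or series argument, and a
residue computation. The third is the inversion theorem of Spiridonov and Warnaar
\cite{SW}.

We show that the second and third follow from the first. A matrix element of
$\LL(u_1,u_2)$ annihilates an explicit product $\Phi_{u_1,u_2}$ of two Boltzmann
weights. Since $\W(u_1-u_2)$ exchanges $u_1$ and $u_2$ in the L-operator, the ratio
$\W(u_1-u_2)\Phi_{u_1,u_2}/\Phi_{u_2,u_1}$ is an elliptic function. It has no poles,
so it is constant, and this is the star-triangle relation. The equality $\W(0)=1$,
read off from the Poisson kernel, normalizes the constant and also yields the
inversion formula. Apart from standard complex analysis, we use only the
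classical formulae listed in the Appendix.

Several ingredients are borrowed. Vacuum vectors go back to Baxter \cite{Baxter};
for the Sklyanin L-operator see \cite{KZ,Z00}. The reduction of the intertwining
relation to a scalar equation by pairing with theta-function vectors is due to
Zabrodin \cite{Z11}. The idea that uniqueness of intertwiners forces a
star-triangle relation up to a factor comes from the theory of the chiral Potts model
\cite{BStr}; see \cite{Sergeev} for a recent version that assumes irreducibility.
We need only the uniqueness of a solution of one first-order equation. Showing that a
beta integral is constant, using its symmetry, and then passing to a degenerate
case is the plan of \cite{short}. Adjoint difference operators are applied to such
integrals in \cite{Rains}, and kernel identities are used to transform solutions of
difference equations in \cite{AN}. A resemblance between recurrences for $\W(a)$
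and those for beta integrals is noted in \cite{CDKK}. Finally, the inversion formula
appears as a formal limit of the star-triangle relation in \cite{DS}. Our
contribution is to derive the Coxeter relations, with their normalization, from the
intertwining relation itself.

\section{Sklyanin's L-operator}

We assume $\im\tau>0$ and, until Sect.~\ref{regimes}, $\im\eta>0$. The functions
$\theta_j(x)=\theta_j(x|\tau)$, $\bar\theta_j(x)=\theta_j(x|\frac\tau2)$, and
$\Gamma(x)=\Gamma(x|\tau,2\eta)$ are defined in the Appendix. A sign $\pm$ in an
argument means a product over both choices, as in
$\theta_1(x\pm y)=\theta_1(x+y)\theta_1(x-y)$. The letters $\epsilon,\delta$ take
the values $1$ and $-1$.

As in \cite{DS}, we conjugate Sklyanin's difference operators by
$e^{\pi\ii z^2/\eta}$. The shifts $e^{\epsilon\eta\partial_z}$ then become
$$
[\T_\epsilon f](z)=e^{-\pi\ii\eta-2\pi\ii\epsilon z}f(z+\epsilon\eta),
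$$
and the generators of spin $\ell$ and the L-operator are
$$
\mathbf S^j=\ii^{\delta_{j,2}}\theta_{j+1}(\eta)\sum_\epsilon
\frac{\theta_{j+1}(2\epsilon z-2\eta\ell)}{\theta_1(2\epsilon z)}\,\T_\epsilon,
\qquad
\LL=\sum_{j=0}^3\frac{\theta_{j+1}(u+\eta)}{\theta_{j+1}(\eta)}\,
\sigma_j\otimes\mathbf S^j,
$$
where $\sigma_0=1$ and $\sigma_{1},\sigma_2,\sigma_3$ are the Pauli matrices.
Introduce the column and the row
$$
\m(x)=\begin{pmatrix}\bar\theta_3(x)\\-\bar\theta_4(x)\end{pmatrix},\qquad
\n(x)=\bigl(\bar\theta_4(x),\ \bar\theta_3(x)\bigr).
$$
They are even and $1$-periodic. The addition formulae \eqref{add} give
\begin{equation}\label{pair}
\n(x)\,\m(y)=2\theta_1(x\pm y),\qquad \n(x)\,\sigma_3\,\m(y)=2\theta_4(x\pm y),
\end{equation}
as well as the known factorized form \cite{KZ,DKK}
\begin{equation}\label{L}
\LL(u_1,u_2)=\sum_\epsilon
\frac{\m(\epsilon z-u_1)\,\n(\epsilon z+u_2+\eta)}{\theta_1(2\epsilon z)}\,\T_\epsilon,
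\end{equation}
where $u_1+u_2=u$ and $u_1-u_2=\eta(2\ell+1)$. The reader may take \eqref{L} as the
definition. On even $1$-periodic functions the two terms have opposite residues
at $2z\in\Z$, so these poles cancel.

The second half of the elliptic modular double has the L-operator $\widetilde\LL$
obtained from \eqref{L} by the exchange $2\eta\leftrightarrow\tau$.

\section{General scheme}

Put $\omega=\eta+\frac\tau2$ and
$$
\K_c(z,x)=\Gamma(c\pm z\pm x),\qquad \mu(x)=\frac1{\Gamma(\pm2x)},\qquad
\kappa=\frac{(p;p)_\infty(q;q)_\infty}2 .
$$
The two Boltzmann weights and the integral operator are
\begin{gather}
\D_a(z,x)=\K_{a+\omega}(z,x),\qquad
\W_a(z,x)=\kappa\,\frac{\K_{-a}(z,x)}{\Gamma(-2a)},\notag\\
[\W(a)f](z)=\int_0^1\W_a(z,x)f(x)\mu(x)\,dx,\qquad |\im z|<-\im a.\label{W}
\end{gather}
For other values of $a$ and $z$ the integral is continued analytically. Test
functions are always even and $1$-periodic in each coordinate. The reflection
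formula \eqref{refl} gives $\D_a\D_{-a}=\D_0=1$.

Take coordinates $z_1,z_2,z_3$ and parameters
$\mathbf u=(u_1,u_2,v_1,v_2,w_1,w_2)$. Let $a_k$ be the $k$-th entry of $\mathbf u$
minus the next one, and let $s_k$ exchange these two entries. Define
$$
\Ss_{2j-1}(\mathbf u)=\W(a_{2j-1})\ \text{ acting on }z_j,\qquad
\Ss_{2j}(\mathbf u)=\D_{a_{2j}}(z_j,z_{j+1}).
$$
In a product, each factor is evaluated at the parameters already permuted by the
factors to its right. For instance, $\Ss_j\Ss_k$ means
$\Ss_j(s_k\mathbf u)\Ss_k(\mathbf u)$. The R-operator of \cite{DS} is
$\R_{12}(u-v)=\mathbb P_{12}\RR_{12}$, where $\mathbb P_{12}$ exchanges $z_1$ and $z_2$ and
$$
\RR_{12}=\RR_{12}(u_1,u_2|v_1,v_2)=\Ss_2\Ss_1\Ss_3\Ss_2 .
$$
Explicitly,
\begin{multline*}
[\RR_{12}f](z_1,z_2)=\D_{u_1-v_2}(z_1,z_2)\int_0^1\!\!\int_0^1
\W_{u_1-v_1}(z_1,x_1)\,\W_{u_2-v_2}(z_2,x_2)\\
\times\D_{u_2-v_1}(x_1,x_2)\,f(x_1,x_2)\,\mu(x_1)\mu(x_2)\,dx_1dx_2 .
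\end{multline*}
The operators $\R_{13}$ and $\R_{23}$ are given by the same formula with the
corresponding coordinates and pairs of parameters. We write $\LL_j$ for the L-operator
acting on $z_j$.

\begin{theorem}[Derkachov--Spiridonov]\label{main}
The operators defined above have the following properties.

{\rm(i)} They satisfy the intertwining relations
\begin{gather}
\W(u_1-u_2)\,\LL(u_1,u_2)=\LL(u_2,u_1)\,\W(u_1-u_2),\label{intW}\\
\Ss_2\,\LL_1(u_1,u_2)\,\sigma_3\,\LL_2(v_1,v_2)
=\LL_1(u_1,v_1)\,\sigma_3\,\LL_2(u_2,v_2)\,\Ss_2,\label{intD}\\
\RR_{12}\,\LL_1(u_1,u_2)\,\sigma_3\,\LL_2(v_1,v_2)
=\LL_1(v_1,v_2)\,\sigma_3\,\LL_2(u_1,u_2)\,\RR_{12},\label{RLL}
\end{gather}
and the same relations with $\widetilde\LL$ in place of $\LL$.

{\rm(ii)} They satisfy the Coxeter relations
$$
\Ss_k^2=1,\qquad \Ss_j\Ss_k=\Ss_k\Ss_j\quad(|j-k|>1),\qquad
\Ss_k\Ss_{k+1}\Ss_k=\Ss_{k+1}\Ss_k\Ss_{k+1}.
$$

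{\rm(iii)} The operators $\R_{jk}$ satisfy the Yang-Baxter equation \eqref{YBE}.

{\rm(iv)} If $1,\tau,2\eta$ are linearly independent over $\Z$, then the relations
\eqref{intW}, \eqref{intD} for $\LL$ and $\widetilde\LL$ determine the kernels
$\W_a$, $\D_a$ up to constant factors, in the sense of Theorem~\ref{unique}.

Each identity holds on entire test functions for generic complex parameters and
coordinates, that is, outside a locally finite family of hyperplanes. For all real
parameters the $\Ss_k$ act on the space of real-analytic test functions, and
{\rm(ii)}, {\rm(iii)} hold on that space.
\end{theorem}

We first dispose of the algebraic part. Distant generators commute, because they
either act on different coordinates or are both multiplications. The function
$\D_a$ is symmetric in its arguments. Hence (ii) amounts to the star-triangle
relation and the inversion formula,
\begin{gather}
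\W(a)\,\D_{a+b}\,\W(b)=\D_b\,\W(a+b)\,\D_a,\label{STR}\\
\W(a)\,\W(-a)=1.\label{inv}
\end{gather}
In \eqref{STR} the second argument of each $\D$ is a fixed variable $y$.

\begin{prop}\label{formal}
Whenever the products are defined, \eqref{intW} and \eqref{intD} imply \eqref{RLL},
and {\rm(ii)} implies {\rm(iii)}.
\end{prop}

\begin{proof}
Moving $\Ss_2,\Ss_3,\Ss_1,\Ss_2$ in turn through $\LL_1\sigma_3\LL_2$ applies
$s_2s_1s_3s_2$ to its parameters. This gives \eqref{RLL}.

Next, $\RR_{23}=\Ss_4\Ss_3\Ss_5\Ss_4$, and commuting distant generators gives
$$
\RR_{12}\RR_{23}=(\Ss_2\Ss_3\Ss_4\Ss_5)(\Ss_1\Ss_2\Ss_3\Ss_4).
$$
Let $k=1,2,3$. When $\Ss_k$ is moved from right to left through this product, each
bracket raises its index by one, by a single cubic relation. Thus
$\RR_{12}\RR_{23}\Ss_k=\Ss_{k+2}\RR_{12}\RR_{23}$, and therefore
$$
\RR_{12}\RR_{23}\RR_{12}=\RR_{23}\RR_{12}\RR_{23}.
$$
Multiplying on the left by
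$\mathbb P_{23}\mathbb P_{13}\mathbb P_{12}=\mathbb P_{12}\mathbb P_{13}\mathbb P_{23}$
and distributing the permutations gives \eqref{YBE}.
\end{proof}

This is the usual cabling argument for braids. One could also appeal to Matsumoto's
theorem on reduced words, as in \cite{GK}.

\section{Transposition operators and intertwining relations}\label{sec:int}

Since
$\K_c(z+\epsilon\eta,x)/\K_{c-\eta}(z,x)
=\Gamma(c+\eta+\epsilon z\pm x)/\Gamma(c-\eta+\epsilon z\pm x)$,
the equations \eqref{shift} give
\begin{align}
\T^z_\epsilon\,\K_c(z,x)&=\gamma\,\K_{c-\eta}(z,x)\,
\theta_1(\epsilon z+c-\eta\pm x),\label{shK}\\
\D_a(z+\epsilon\eta,x)&=\gamma'\,\K_{a+\tau/2}(z,x)\,
\theta_4(\epsilon z+a\pm x).\label{shD}
\end{align}
The nonzero constants $\gamma,\gamma'$ do not depend on $z,x,\epsilon$. By symmetry,
the same formulae hold with $z$ and $x$ exchanged.

Consider first \eqref{intD}, with $\Ss_2$ replaced by a function $F(z_1,z_2)$, and put
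$a=u_2-v_1$. By \eqref{pair} and \eqref{L}, the product $\LL_1\sigma_3\LL_2$ equals
$$
\sum_{\epsilon,\delta}
\frac{2\,\m(\epsilon z_1-u_1)}{\theta_1(2\epsilon z_1)\theta_1(2\delta z_2)}\,
\T^{z_1}_\epsilon\,\theta_4(\epsilon z_1+\delta z_2+a)\,
\theta_4(\epsilon z_1-\delta z_2+u_2+v_1)\,\T^{z_2}_\delta\,\n(\delta z_2+v_2).
$$
The exchange $u_2\leftrightarrow v_1$ only changes the sign of $a$. Comparing the four
shifts, we see that \eqref{intD} is equivalent to
\begin{equation}\label{eqD}
\theta_4(\epsilon z_1+\delta z_2+a)\,F(z_1-\epsilon\eta,z_2)
=\theta_4(\epsilon z_1+\delta z_2-a)\,F(z_1,z_2+\delta\eta).
\end{equation}
For $F=\D_a$, formula \eqref{shD} shows that both sides equal
$$
\gamma'\,\K_{a+\tau/2}(z_1,z_2)\,\theta_4(\epsilon z_1+\delta z_2\pm a)\,
\theta_4(a-\epsilon z_1+\delta z_2).
$$

We turn to \eqref{intW}. Let $\Pi$ be the closed strip $|\im x|\le\im\eta$. By
\eqref{mu}, the function $\nu(x)=\mu(x)/\theta_1(2x)$ is a constant multiple of
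$\theta_1(2x|2\eta)$. So it is entire and $1$-periodic, and
$\nu(x-\eta)=-e^{4\pi\ii x-2\pi\ii\eta}\nu(x)$. For $1$-periodic $f,g$ holomorphic on
$\Pi$, a shift of the contour gives
$\int_0^1\nu g\,\T_\epsilon f\,dx=-\int_0^1\nu f\,\T_{-\epsilon}g\,dx$.
Applying this to the two terms of \eqref{L}, we get, entry by entry,
\begin{equation}\label{transp}
\int_0^1\mu\,g\;\LL(u_1,u_2)f\,dx=\int_0^1\mu\,f\;\LL(-u_1-\eta,-u_2-\eta)g\,dx .
\end{equation}
Put $a=u_1-u_2$, $\alpha=-u_2$, and $\beta=u_1+\eta$. By \eqref{transp}, an operator
with the kernel $F(z,x)\mu(x)$ satisfies \eqref{intW} if
\begin{equation}\label{ker}
\sum_\epsilon\frac{\m(\epsilon z+\alpha)\,\n(\epsilon z+\beta)}{\theta_1(2\epsilon z)}\,
\T^z_\epsilon F
=\sum_\delta\frac{\m(\delta x+\beta)\,\n(\delta x+\alpha)}{\theta_1(2\delta x)}\,
\T^x_\delta F .
\end{equation}

Multiply \eqref{ker} by the row $\n(\alpha-\epsilon z)$ on the left and by the column
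$\m(\alpha-\delta x)$ on the right. By \eqref{pair}, for generic $\alpha,z,x$ the two
rows form a basis, and so do the two columns. Since $\n(y)\m(y)=0$, only one term
survives on each side:
$$
-2\theta_1(2\alpha)\;\n(\epsilon z+\beta)\,\m(\alpha-\delta x)\;\T^z_\epsilon F
=2\theta_1(2\alpha)\;\n(\alpha-\epsilon z)\,\m(\delta x+\beta)\;\T^x_\delta F .
$$
Use \eqref{pair} again and cancel
$-4\theta_1(2\alpha)\theta_1(\epsilon z+\delta x+\beta-\alpha)$. With
$s=\alpha+\beta=a+\eta$, equation \eqref{ker} becomes
\begin{equation}\label{eqW}
\theta_1(s+\epsilon z-\delta x)\,\T^z_\epsilon F
=\theta_1(s-\epsilon z+\delta x)\,\T^x_\delta F .
\end{equation}
For $F=\K_{-a}$, formula \eqref{shK} shows that both sides equal
$$
\gamma\,\K_{-s}(z,x)\,\theta_1(\epsilon z-\delta x\pm s)\,\theta_1(\epsilon z+\delta x-s).
$$
Hence $\K_{-a}$ satisfies \eqref{ker}, and by continuity it does so for all $\alpha$.
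We have proved the following.

\begin{theorem}\label{thm:int}
Relation \eqref{intD} holds as an identity of difference operators. Relation
\eqref{intW} holds on test functions holomorphic on $\Pi$, provided that
$\im(u_2-u_1)>|\im z|+\im\eta$.
\end{theorem}

Suppose now that
\begin{equation}\label{dom}
\im(u_2-v_1+\tfrac\tau2)>\im\eta,\qquad \im(v_1-u_1)>\im\eta,\qquad
\im(v_2-u_2)>\im\eta .
\end{equation}
These conditions involve three independent differences, so they define a nonempty
open set. On this set the three rightmost factors of $\RR_{12}$ preserve holomorphy on
$\Pi\times\Pi$. Hence every step in the derivation of \eqref{RLL} in
Proposition~\ref{formal} is justified for real $z_1,z_2$ and test functions holomorphic
on $\Pi\times\Pi$. The operators $\Ss_k$ are symmetric in $2\eta$ and $\tau$, so the
corresponding statements hold for $\widetilde\LL$.

\section{Coxeter relations and vacuum vectors}

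Fix $x,y\in\C$ and consider the scalar operator and the function
$$
\mathrm A(u_1,u_2)=\n(y)\,\sigma_3\,\LL(u_1,u_2)\,\m(x),\qquad
\Phi_{u_1,u_2}(z)=\D_{u_1}(z,y)\,\K_{-u_2}(z,x).
$$
The next lemma says that $\Phi_{u_1,u_2}$ is a vacuum vector, unique up to a periodic factor.

\begin{lemma}\label{vac}
There is a meromorphic function $E\not\equiv0$ such that, for every function $\varphi$,
$$
\mathrm A(u_1,u_2)\bigl[\varphi\,\Phi_{u_1,u_2}\bigr](z)
=E(z)\bigl(\varphi(z+\eta)-\varphi(z-\eta)\bigr).
$$
\end{lemma}

\begin{proof}
By \eqref{pair}, the coefficient of $\T_\epsilon$ in $\mathrm A(u_1,u_2)$ is
$$
\frac{4\epsilon}{\theta_1(2z)}\,\theta_4(\epsilon z-u_1\pm y)\,
\theta_1(\epsilon z+u_2+\eta\pm x).
$$
By \eqref{shK} and \eqref{shD}, $\T_\epsilon\Phi_{u_1,u_2}$ is a function independent of
$\epsilon$ times
$$
\theta_4(\epsilon z+u_1\pm y)\,\theta_1(\epsilon z-u_2-\eta\pm x).
$$
The product of the eight theta functions containing $\epsilon z$ is even in $z$.
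So the only remaining dependence on $\epsilon$ is the overall sign.
\end{proof}

The normalization will come from the behaviour of $\W(a)$ near real $a$.

\begin{lemma}\label{poisson}
Let a test function $f$ be holomorphic near the real axis. Then $[\W(a)f](z)$ extends
holomorphically to a neighbourhood of $\{a\in\R,\ z\in\R\}$, and $\W(0)f=f$. If $f$
depends holomorphically on further variables, so does the extension, locally in
these variables.
\end{lemma}

\begin{proof}
The function $\Gamma_0(x)=(1-e^{2\pi\ii x})\Gamma(x)$ is holomorphic and nonzero near
the real axis, and $\Gamma_0(0)=1/(2\kappa)$. With $t=e^{-2\pi\ii a}$ we have
$$
\W_a(z,x)\mu(x)=\frac{2(1-t^2)\sin^22\pi x}
{\prod_{\epsilon,\delta}(1-te^{2\pi\ii(\epsilon z+\delta x)})}\;h(a,z,x),\qquad
h=\frac{2\kappa\,\Gamma_0(-a\pm z\pm x)}{\Gamma_0(-2a)\,\Gamma_0(\pm2x)} .
$$
The function $h$ is even in $x$ and holomorphic near real $a,z,x$, and $h(0,z,z)=1$.
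Subtracting the Poisson kernels at $z-x$ and $z+x$ gives, for $|\im z|<-\im a$ and real $x$,
$$
\frac{(1-t^2)\sin2\pi z\,\sin2\pi x}
{\prod_{\epsilon,\delta}(1-te^{2\pi\ii(\epsilon z+\delta x)})}
=\sum_{k\ge1}t^{k-1}\sin2\pi kz\,\sin2\pi kx .
$$
Therefore
$$
[\W(a)f](z)=\sum_{k\ge1}c_k(a,z)\,t^{k-1}\,\frac{\sin2\pi kz}{\sin2\pi z},
$$
where the $c_k$ are the Fourier sine coefficients of the odd function
$x\mapsto h(a,z,x)f(x)\sin2\pi x$. They decay exponentially, locally uniformly in all
the variables. So the series converges for $a,z$ near the real axis. At $a=0$ its sum
is $h(0,z,z)f(z)=f(z)$.
\end{proof}

\begin{theorem}\label{star}
Let $x,y,z$ be real, $\im a<0$, $\im b<0$, and $\im(a+b+\omega)>0$. Then
\begin{equation}\label{str}
\int_0^1\W_a(z,x')\,\D_{a+b}(x',y)\,\W_b(x',x)\,\mu(x')\,dx'
=\D_b(z,y)\,\W_{a+b}(z,x)\,\D_a(x,y).
\end{equation}
\end{theorem}

\begin{proof}
Put
$$
g_{1},g_2=-a+z,\ -a-z;\quad
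g_{3},g_4=a+b+\omega+y,\ a+b+\omega-y;\quad
g_{5},g_6=-b+x,\ -b-x .
$$
By the reflection formula, $\Gamma(g_3+g_4)=1/\Gamma(-2a-2b)$. Hence the left side of
\eqref{str} divided by the right side is
$$
J(g)=\frac{\kappa}{\prod_{j<k}\Gamma(g_j+g_k)}
\int_0^1\prod_{k=1}^6\Gamma(g_k\pm x')\,\mu(x')\,dx' .
$$
We keep $\eta$ fixed and treat $g_1,\dots,g_6$ as independent complex variables, with
$\tau=\sum_kg_k-2\eta$. On the convex domain
$$
\Omega=\{g:\ \im g_k>0\text{ for all }k,\quad \im\tau>0\}
$$
we have $0<\im(g_j+g_k)<\im(2\eta+\tau)$, so $\Gamma(g_j+g_k)$ is finite and nonzero.
Thus $J$ is holomorphic on $\Omega$. It is also symmetric in the $g_k$.

Consider the open subset of $\Omega$ where all $\im g_k>\im\eta$. Fix a point of it and
vary $z$ alone. Then $J=J(z)$ is $1$-periodic and holomorphic on $\Pi$. The function
$\Phi_{a+b,b}$ is holomorphic on $\Pi$ as well, and the definition of $J$ says that
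$$
\W(a)\,\Phi_{a+b,b}=c\,J(z)\,\Phi_{b,a+b},
$$
with $c\neq0$ independent of $z$. For real $z$, Theorem~\ref{thm:int} and
Lemma~\ref{vac} give
$$
\mathrm A(b,a+b)\,\W(a)\,\Phi_{a+b,b}=\W(a)\,\mathrm A(a+b,b)\,\Phi_{a+b,b}=0 .
$$
By Lemma~\ref{vac} again, $J(z+\eta)=J(z-\eta)$. So $J(z)$ extends to an elliptic function
without poles, and is constant.

Thus $\partial J/\partial g_1=\partial J/\partial g_2$ on an open subset of $\Omega$, and
hence on all of $\Omega$. By symmetry all six partial derivatives coincide. Since
$\Omega$ is convex, $J$ depends only on $\sum_kg_k$, that is, on $\tau$.

Finally, fix $\tau$, $b$, and real $x,y,z$, and let $a\to0$ with $\im a<0$. By
Lemma~\ref{poisson} and $\D_0=1$, both sides of \eqref{str} tend to
$\D_b(z,y)\W_b(z,x)\ne0$. Hence $J=1$.
\end{proof}

The equality $J=1$ is the elliptic beta integral evaluation of \cite{beta}.

Multiplying \eqref{str} by $f(x)\mu(x)$ and integrating gives \eqref{STR} for small $\im a<0$
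and $\im b<0$. By Lemma~\ref{poisson}, both sides of \eqref{STR}, applied to a
real-analytic $f$, are holomorphic near real values of the parameters and coordinates.
So \eqref{STR} holds for all real $a,b$. The commutation of distant generators extends
to real parameters in the same way. Setting $b=-a$ in \eqref{STR}, we obtain
$$
\W(a)\,\W(-a)=\D_{-a}\,\W(0)\,\D_a=1 .
$$
With Proposition~\ref{formal}, this proves (ii) and (iii) for real parameters, and hence
for nearby complex ones.

It remains to pass to generic complex parameters. This is the usual deformation of
contours (compare \cite[Sect.~10]{Rains}), and we record it in a form that can be
iterated. Let $\Lambda=\Z-\tau\Z_{\ge0}-2\eta\Z_{\ge0}$ be the set of poles of $\Gamma$. By a
\emph{form} we mean an affine function whose linear part has integer coefficients.

\begin{lemma}\label{cont}
Let $F(x,\xi)$, $\xi\in\C^N$, be $1$-periodic in $x$ and holomorphic outside the sets
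$\{\lambda\in\Lambda\}$, where $\lambda$ runs over finitely many forms. Suppose that
$\im\lambda(0,\xi^0)>0$ for each of these forms that contains $x$. Then $\int_0^1F\,dx$
continues from a neighbourhood of $\xi^0$ to a single-valued function, holomorphic outside
the sets $\{\lambda'\in\Lambda\}$. Here $\lambda'$ is either one of the given forms that is free of
$x$, or $k_2\lambda_1+k_1\lambda_2$ for two given forms $\lambda_1=k_1x+\cdots$ and
$\lambda_2=-k_2x+\cdots$ with $k_1,k_2>0$.
\end{lemma}

\begin{proof}
On the cylinder $\C/\Z$, the singular points coming from forms of the first type accumulate
only at $-\ii\infty$, and those of the second type only at $+\ii\infty$. If two points of
different types coincide, then $k_2\lambda_1+k_1\lambda_2\in\Lambda$, because $\Lambda$ is closed
under addition. Otherwise a closed contour around the cylinder separates the two
types. By Cauchy's theorem the integral does not depend on the choice of this contour.
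The contour can be kept fixed as $\xi$ varies locally, and near $\xi^0$ it can be taken
to be $[0,1]$.
\end{proof}

The new forms inherit positivity at $\xi^0$, so the lemma applies repeatedly. For an entire
test function, all our integrands are of the required kind. The weights contribute the
arguments of their gamma functions, the factor $1/\Gamma(-2a)$ contributes $2a+2\omega$, and the
L-operators contribute $\tau+2\epsilon z_j$. For $\xi^0$ we take real coordinates and the
following parameters:
\begin{itemize}
\item for (i), any point satisfying the inequalities of Theorem~\ref{thm:int} or \eqref{dom};
\item for \eqref{STR}, and for products of distant generators, small $\im a<0$ and $\im b<0$;
\item for \eqref{YBE}, $\im u_j=0$, $\im v_j=\rho$, $\im w_j=2\rho$ with small $\rho>0$.
\end{itemize}
In each case the identity is already proved near $\xi^0$. Both sides continue to the
complement of a locally finite family of hyperplanes. This complement is connected,
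so the identity holds throughout it.

For \eqref{inv}, apply the lemma to $[\W(a)\W(b)f](z)$. The resulting forms are
$-2a+2\epsilon z$, $-2a-2b+2\epsilon z$, and forms in $a$ alone or in $b$ alone. So the
hyperplane $a+b=0$ is not singular. The restriction to it equals $f(z)$ near real $a,z$,
and therefore for generic $a,z$. This completes the proof of (i)--(iii).

\section{The modular double and uniqueness}

Relation \eqref{intW} for an integral operator means equation \eqref{ker} for its kernel.
Indeed, let $F(z,x)$ be even and $1$-periodic in $x$, and regular enough for the contour
shift in \eqref{transp}. If the operator with the kernel $F\mu$ satisfies \eqref{intW}, then
the difference of the two sides of \eqref{ker} is even in $x$ and has zero integral
against $\mu f$ for every even trigonometric polynomial $f$. Hence it vanishes.

\begin{theorem}\label{unique}
Fix $a$, and let $F$ be a meromorphic function of two variables, $1$-periodic in each.
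Multiplication by $F$ satisfies \eqref{intD} with $u_2-v_1=a$ if and only if
$F=\varphi\D_a$, and $F$ satisfies \eqref{ker} for all $u_1,u_2$ with $u_1-u_2=a$ if and
only if $F=\varphi\K_{-a}$. In both cases $\varphi$ is subject only to
\begin{equation}\label{per}
\varphi(z+2\eta,x)=\varphi(z,x+2\eta)=\varphi(z+\eta,x+\eta)=\varphi(z,x).
\end{equation}
If the corresponding relation also holds for $\widetilde\LL$, and $1,\tau,2\eta$ are linearly
independent over $\Z$, then $\varphi$ is constant.
\end{theorem}

\begin{proof}
The two conditions are equivalent to \eqref{eqD} and \eqref{eqW}, respectively. Dividing by
the known solution, we get in both cases $\varphi(z+\epsilon\eta,x)=\varphi(z,x+\delta\eta)$
for all $\epsilon,\delta$. This is equivalent to \eqref{per}. The relation for
$\widetilde\LL$ adds the period $\tau$ in each variable. The periods $1,\tau,2\eta$ generate a
non-discrete subgroup of $\C$, so $\varphi$ is constant.
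\end{proof}

The last step is the same as in \cite{DS}. Theorem~\ref{main} is now proved.

\section{The regimes $\im\eta<0$ and $\im\eta=0$}\label{regimes}

The remaining solutions of \cite[Sect.~9]{DS} follow from Theorem~\ref{main} by invertible
substitutions, which carry over all four of its statements.

Let $\LL^\circ$ be the operator \eqref{L} with $\T_\epsilon$ replaced by
$e^{\epsilon\eta\partial_z}$. Changing $\epsilon$ to $-\epsilon$ in the sum gives
$\LL^\circ(u_1,u_2;\eta)=-\LL^\circ(-u_1,-u_2;-\eta)$. Hence for $\im\eta<0$ the operators
$\Ss_k(-\mathbf u)$, built with $-\eta$ in place of $\eta$, solve the problem for the
L-operator $e^{-\pi\ii z^2/\eta}\LL^\circ e^{\pi\ii z^2/\eta}$.

Now let $\im(\eta/\tau)<0$, which includes all real $\eta>0$. Negative $\eta$ is then covered
by the sign change just described. We mark with a prime the objects built from
$$
\tau'=-1/\tau,\qquad \eta'=-\eta/\tau,\qquad z'=-z/\tau,\qquad \mathbf u'=-\mathbf u/\tau .
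$$
Since $\im\eta'>0$, Theorem~\ref{main} applies to them. Put $C=\sigma_3-\sigma_1$. By
\eqref{mod}, up to constant factors,
$$
\m'(x')=e^{2\pi\ii x^2/\tau}C\m(x),\quad
\n'(x')=e^{2\pi\ii x^2/\tau}\n(x)C^{-1},\quad
\theta_1'(2z')=e^{4\pi\ii z^2/\tau}\theta_1(2z),
$$
where $\theta_1'$ stands for $\theta_1(\cdot|\tau')$. Substituting this into \eqref{L} and
collecting the exponentials, we find
$$
G_{u_1-u_2}\,\LL'(u_1',u_2')\,G_{u_1-u_2}^{-1}
=\mathrm{const}\cdot\chi(u_1)\chi(u_2)\;C\,\LL(u_1,u_2)\,C^{-1},
$$
with
$$
G_a(z)=\exp\Bigl(\frac{2\pi\ii}{\eta\tau}\bigl(\tfrac12+\omega-a\bigr)z^2\Bigr),\qquad
\chi(u)=e^{2\pi\ii u(u+\eta)/\tau}.
$$
Let $H$ be the shift $z_2'\to z_2'+\frac12$, let
$\mathcal G_{\mathbf u}=G_{a_1}(z_1)G_{a_3}(z_2)G_{a_5}(z_3)$, and define
\begin{equation}\label{hat}
\widehat\Ss_k(\mathbf u)=\mathcal G_{s_k\mathbf u}\,H\,\Ss_k'(\mathbf u')\,H^{-1}\,
\mathcal G_{\mathbf u}^{-1}.
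\end{equation}
These operators act on products of $\mathcal G_{\mathbf u}$ with even $\tau$-periodic functions.
Conjugation by $H$ fixes $\Ss_1',\Ss_3',\Ss_5'$ and adds $\frac12$ to the arguments of the gamma
functions in both $\Ss_2'$ and $\Ss_4'$. So \eqref{hat} gives the operators of \cite{DS} for this
regime. The extra factors cancel inside any product. Hence the Coxeter relations hold,
and YBE follows by Proposition~\ref{formal}.

For the intertwining relations, note that $\m(x+\frac12)=-\sigma_1\m(x)$ and
$\n(x+\frac12)=\n(x)\sigma_1$. It follows that $H\LL_2'H^{-1}=-\sigma_1\LL_2'\sigma_1$. Also
$\sigma_3\sigma_1=\ii\sigma_2$ and $C^{-1}\sigma_2C=-\sigma_2$, and the product of the factors $\chi$
is symmetric in the parameters. Therefore $\widehat\Ss_1,\widehat\Ss_2,\widehat\Ss_3$ permute the
parameters in $\LL_1\sigma_2\LL_2$. The L-operator used in \cite{DS} for this regime is
$$
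\LL(u_1-\tfrac14,u_2+\tfrac14)=\LL(u_1-\tfrac14,u_2-\tfrac14)\,\sigma_1 .
$$
Since $\sigma_1\sigma_3=-\ii\sigma_2$ and the $\widehat\Ss_k$ depend only on differences of
parameters, \eqref{intW}--\eqref{RLL} hold for that L-operator.

\section{Conclusion}

The relations \eqref{intW} and \eqref{intD}, which define the factors of the R-operator, already
contain the Coxeter relations and YBE. Each of the two is checked by matching three theta
factors. One further parity check identifies the vacuum vectors, and the rest of the argument
is Liouville's theorem and a Fourier series. The elliptic beta integral and the inversion
formula come out as corollaries. We have not discussed the finite-dimensional reductions of
the R-operator, for which we refer to \cite{DS,CDS}.

\section{Appendix}

Put $p=e^{2\pi\ii\tau}$, $q=e^{4\pi\ii\eta}$, and $(t;p)_\infty=\prod_{k\ge0}(1-tp^k)$. The Jacobi
theta functions are
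\begin{gather*}
\theta_3(x|\tau)=\sum_{k\in\Z}e^{\pi\ii k^2\tau+2\pi\ii kx},\qquad
\theta_2(x|\tau)=\sum_{k\in\Z+1/2}e^{\pi\ii k^2\tau+2\pi\ii kx},\\
\theta_4(x|\tau)=\theta_3(x+\tfrac12|\tau),\qquad
\theta_1(x|\tau)=-\theta_2(x+\tfrac12|\tau).
\end{gather*}
The function $\theta_1$ is odd and the others are even. We have $\theta_1(x+1)=-\theta_1(x)$ and
$\theta_1(x-\tau)=-e^{2\pi\ii x-\pi\ii\tau}\theta_1(x)$. The addition formulae are
\begin{equation}\label{add}
\begin{aligned}
2\theta_1(x\pm y)&=\bar\theta_4(x)\bar\theta_3(y)-\bar\theta_3(x)\bar\theta_4(y),&
2\theta_2(x\pm y)&=\bar\theta_3(x)\bar\theta_3(y)-\bar\theta_4(x)\bar\theta_4(y),\\
2\theta_4(x\pm y)&=\bar\theta_4(x)\bar\theta_3(y)+\bar\theta_3(x)\bar\theta_4(y),&
2\theta_3(x\pm y)&=\bar\theta_3(x)\bar\theta_3(y)+\bar\theta_4(x)\bar\theta_4(y).
\end{aligned}
\end{equation}
Jacobi's imaginary transformation, needed only in Sect.~\ref{regimes}, gives
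\begin{equation}\label{mod}
\begin{aligned}
\theta_1\bigl(\tfrac x\tau\big|-\tfrac1\tau\bigr)
&=-\ii\sqrt{-\ii\tau}\;e^{\pi\ii x^2/\tau}\,\theta_1(x),\\
\theta_3\bigl(\tfrac x\tau\big|-\tfrac1{2\tau}\bigr)
&=\sqrt{-\ii\tau/2}\;e^{2\pi\ii x^2/\tau}\bigl(\bar\theta_3(x)+\bar\theta_4(x)\bigr),\\
\theta_4\bigl(\tfrac x\tau\big|-\tfrac1{2\tau}\bigr)
&=\sqrt{-\ii\tau/2}\;e^{2\pi\ii x^2/\tau}\bigl(\bar\theta_3(x)-\bar\theta_4(x)\bigr).
\end{aligned}
\end{equation}

The elliptic gamma function \cite{Ruij} is
$$
\Gamma(x)=\prod_{j,k\ge0}\frac{1-e^{-2\pi\ii x}p^{j+1}q^{k+1}}{1-e^{2\pi\ii x}p^jq^k}.
$$
It is $1$-periodic and symmetric in $\tau$ and $2\eta$. It is finite and nonzero for
$0<\im x<\im(2\eta+\tau)$, and
\begin{equation}\label{refl}
\Gamma(x)\,\Gamma(2\eta+\tau-x)=1 .
\end{equation}
With $r(\tau)=-\ii e^{-\pi\ii\tau/4}/(p;p)_\infty$, the triple product formula gives
\begin{equation}\label{shift}
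\frac{\Gamma(x+2\eta)}{\Gamma(x)}=r(\tau)\,e^{\pi\ii x}\theta_1(x),\qquad
\frac{\Gamma(x+\frac\tau2+2\eta)}{\Gamma(x+\frac\tau2)}=\frac{\theta_4(x)}{(p;p)_\infty}.
\end{equation}
Combining \eqref{refl} with \eqref{shift} and its image under $2\eta\leftrightarrow\tau$, we get
\begin{equation}\label{mu}
\frac1{\Gamma(\pm2x)}=-r(\tau)\,r(2\eta)\,\theta_1(2x|\tau)\,\theta_1(2x|2\eta).
\end{equation}

\end{document}
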